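\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\eN}{\mathrm e_N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dist}{dist}

\title{\bf Flattening and convergence to the minimal front\\ for reaction-diffusion equations in $\R^N$:\\ full limits and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study solutions of $\partial_tu=\Delta u+f(u)$ that start from the indicator function of a subgraph $\{x_N\le\gamma(x')\}$ with $\gamma(x')\le o(|x'|)$. Hamel and Rossi proved that the high level sets become flat in some directions, along some sequences of times and points. They conjectured that all level sets flatten and that the solution converges to the planar front with minimal speed. We prove both conjectures, for every locally bounded $\gamma$ and every $C^1$ reaction that admits a front with positive speed. If $f'$ is H\"older continuous at $0$, we also obtain the rate of flattening. When $\gamma(x')\le C(1+|x'|^\alpha)$ with $0<\alpha<1$, the slope of the level sets is $O(t^{-(1-\alpha)/(2-\alpha)})$, and this is optimal. These results follow from two theorems on general initial data, which need neither convexity nor a uniform interior ball condition.
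\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General framework}

We consider the equation
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(u),\qquad t>0,\ x\in\R^N,
\end{equation}
where $N\ge2$, $f\in C^1([0,1])$ and $f(0)=f(1)=0$. All initial data $u_0$ are measurable and take values in $[0,1]$, and so do the solutions. Our main example is
\begin{equation}\label{sub}
u_0=\mathbf 1_U,\qquad U=\{(x',x_N)\in\R^{N-1}\times\R:\ x_N\le\gamma(x')\},
\end{equation}
with $\gamma$ locally bounded. In this case $\partial_{x_N}u<0$, and for $\lambda\in(0,1)$ the level set $\{u(t,\cdot)=\lambda\}$ is the graph of a function $X_\lambda(t,\cdot)$. The function $\gamma$ is called non-coercive if
\begin{equation}\label{nc}
\limsup_{|x'|\to+\infty}\frac{\gamma(x')}{|x'|}\le0.
\end{equation}
This condition is one-sided. It allows $U$ to have deep valleys and arbitrarily thin spikes, and to be far from convex at every scale.

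\subsection{Main questions and outline of the paper}

We ask three questions under assumption \eqref{nc}. Does $\nabla_{x'}X_\lambda(t,x')$ tend to $0$ as $t\to+\infty$? What is the profile of $u$ around its level sets? How fast do these sets flatten? The first two are the subject of Conjectures~3.2 and~3.6 of Hamel and Rossi \cite{HR3}.

Section~\ref{s2} contains the hypothesis on $f$ and the earlier results. Our answers are stated in Section~\ref{s3}. Section~\ref{s4} provides barriers and a gradient bound. Section~\ref{s5} is the core of the paper: it shows that a solution which is flat at a large scale is close to the minimal front at unit scale. Convergence is proved in Section~\ref{s6}, and the rates in Section~\ref{s7}.

\subsection{Some notations}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\eN=(0,\dots,0,1)$, $\partial_N=\partial_{x_N}$ and $\langle x\rangle=\sqrt{1+|x|^2}$. The gradient $\nabla$ is taken in $x$. The constant $C$ may change from line to line.

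The first derivatives of a solution $u$ solve the linearized equation $\partial_tw=\Delta w+f'(u)w$. The auxiliary functions $F$ that we build from them are locally in $W^{1,2}_p$ for all finite $p$, and $\nabla F$ and $(\partial_t-\Delta)F$ are continuous. By the maximum principle, $\nabla F=0$ and $(\partial_t-\Delta)F\ge0$ at any point where $F$ is maximal in a backward parabolic neighborhood.

\section{Standing hypothesis and known results}\label{s2}

\subsection{Planar fronts and spreading}

The following hypothesis is in force in the whole paper. It is Hypothesis~2.2 of \cite{HR3}.

\begin{hypothesis}\label{hyp}
For some $c>0$, there is $\vp:\R\to(0,1)$ such that $\vp''+c\vp'+f(\vp)=0$, $\vp(-\infty)=1$ and $\vp(+\infty)=0$.
\end{hypothesis}

It holds for positive reactions, for ignition reactions, for bistable reactions with positive integral, and for many multistable ones. The zeros of $f$ may be degenerate and infinite in number.

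We use the following consequences; see \cite[Proposition~1.3 and Section~3]{HR1} and \cite[Section~2]{HR3}. There is a smallest speed $c^*>0$ of such fronts. Its profile, denoted by $\vp$ from now on, is unique up to shifts and satisfies $\vp'<0$. There are $\theta\in(0,1)$ and $\rho>0$ such that $f>0$ in $[\theta,1)$ and such that the solution $\underline u$ with datum $\theta\mathbf 1_{B_\rho}$ satisfies
\begin{equation}\label{spread}
\min_{|x|\le ct}\underline u(t,x)\to1\quad\text{as }t\to+\infty,\qquad\text{for every }c\in[0,c^*).
\end{equation}
We normalize $\vp(0)=\theta$. The \emph{phase} of a solution $u$ is the function $Z=\vp^{-1}(u)$. Thus $u$ is a minimal front moving in the direction $e$ exactly when $\partial_tZ=-c^*$ and $\nabla Z=e$.

\subsection{Known flattening and convergence results}

Under \eqref{nc}, Theorem~3.1 of \cite{HR3} states that, for $\lambda\in[\theta,1)$ and any basis $(\mathrm e_i')$ of $\R^{N-1}$,
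\begin{equation}\label{old}
\liminf_{t\to+\infty}\ \min_{|x'-x_0'|\le R,\ 1\le i\le N-1}|\nabla_{x'}X_\lambda(t,x')\cdot\mathrm e_i'|\longrightarrow0\quad\text{as }R\to+\infty,
\end{equation}
uniformly in $x_0'$. The full limit $\nabla_{x'}X_\lambda\to0$ is obtained in \cite[Theorem~3.3]{HR3} for some asymptotically conical, radial or rapidly decreasing functions $\gamma$. It is also obtained in \cite[Corollary~4.4]{HR3} for Fisher--KPP reactions, when $\gamma$ lies below a negative enough multiple of $\log|x'|$. For these reactions, $\nabla_{x'}u\to0$ locally in $x'$ under \eqref{nc} alone \cite{HR2}.

Convergence to the front is known in dimension one \cite{DGM}. In higher dimensions it is known for various classes of reactions when the data are compactly supported \cite{DM,D,RRR,U}, or are at bounded distance from a planar configuration \cite{BH,K,MN}. For general unbounded supports and weakly stable states $0$ and $1$, Guo, Hamel and Rossi \cite{GHR} show, even in periodic media, that fronts appear along \emph{some} sequences of times and points; see also the survey \cite{R}. Entire solutions of bistable and ignition equations are studied at large scales in \cite{W}.

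\section{New convergence and flattening results}\label{s3}

\subsection{The subgraph case}

Our first result proves Conjectures~3.2 and~3.6 of \cite{HR3}, and shows that their assumption is the right one.

\begin{theorem}\label{T1}
Let $u$ solve \eqref{eq}--\eqref{sub}, with $\gamma$ satisfying \eqref{nc}. Let $\lambda\in(0,1)$, $t_n\to+\infty$ and $|x_n'|=o(t_n)$. Then
\begin{equation}\label{conv}
u\big(t_n+t,\,x_n'+x',\,X_\lambda(t_n,x_n')+x_N\big)\longrightarrow\vp\big(x_N-c^*t+\vp^{-1}(\lambda)\big),
\end{equation}
with one derivative in $t$ and two in $x$, locally uniformly in $(t,x')$ and uniformly in $x_N$. In particular,
\[
\nabla_{x'}X_\lambda(t_n,x_n')\to0\qquad\text{and}\qquad\partial_tX_\lambda(t_n,x_n')\to c^*.
\]
If $\gamma$ is $C^1$ outside a compact set and $\nabla\gamma\to0$ at infinity, the same holds for all sequences $(x_n')$.

Conversely, suppose that $\sup_{|x'-y'|\le1}|\gamma(x')-\gamma(y')|<+\infty$. If \eqref{conv} holds for one $\lambda$, for $x_n'=0$ and for all $t_n\to+\infty$, then $\gamma$ satisfies \eqref{nc}.
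\end{theorem}

For the rate of flattening we assume that
\begin{equation}\label{hol}
|f'(s)-f'(0)|\le Cs^{\alpha_0}\quad\text{in }[0,1],\qquad\text{for some }\alpha_0>0.
\end{equation}
The rate is governed by the quantity
\[
\Gamma(t)=\sup_{y'\in\R^{N-1}}\Big(\gamma(y')-\frac{|y'|^2}{4c^*t}\Big)^+,
\]
which is $o(t)$ under \eqref{nc}.

\begin{theorem}\label{T2}
Assume \eqref{hol}. Let $u$ solve \eqref{eq}--\eqref{sub}, with $\gamma$ satisfying \eqref{nc}, and let $\lambda\in(0,1)$. There is $C$ such that, for $t\ge C$ and $|x'|\le t/C$,
\begin{equation}\label{rate}
|\nabla_{x'}X_\lambda(t,x')|+|\partial_tX_\lambda(t,x')-c^*|\le C\bigg(\frac{|x'|}t+\sqrt{\frac{\Gamma(t)+\log t}t}\,\bigg).
\end{equation}
In particular, locally uniformly in $x'$,
\[
\nabla_{x'}X_\lambda(t,x')=\begin{cases}O\big(\sqrt{(\log t)/t}\,\big)&\text{if $\gamma$ is bounded from above},\\[2pt]
O\big(t^{-(1-\alpha)/(2-\alpha)}\big)&\text{if }\gamma(x')\le C(1+|x'|^\alpha)\text{ with }0<\alpha<1.\end{cases}
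\]
The second rate is optimal for every such $f$. Namely, let $\gamma(x')=x_1^\alpha$ for $x_1\ge1$ and $\gamma(x')=1+\alpha(x_1-1)$ for $x_1\le1$. Then
\begin{equation}\label{sharp}
\partial_{x_1}X_\lambda(t,0)\sim\alpha\,(\alpha c^*t)^{-(1-\alpha)/(2-\alpha)}\quad\text{as }t\to+\infty.
\end{equation}
\end{theorem}

We do not decide whether the logarithm in the first rate is needed, nor whether \eqref{hol} can be removed.

\subsection{General initial supports}

The next theorem gives convergence to the minimal front wherever the nearest point of the initial support is unique at the scale $t$. The datum has to be large on a single ball near that point.

\begin{theorem}\label{T3}
Let $u_n$ be solutions of \eqref{eq}, with phases $Z_n$. Assume that $u_n(0,\cdot)$ vanishes outside a closed set $U_n$, and that $u_n(0,\cdot)\ge\theta$ in a ball $B_\rho(\bar x_n)$. Let $t_n\to+\infty$ and $x_n\in\R^N$ be such that:
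\begin{itemize}
\item[\rm(i)] $(x_n-\bar x_n)/t_n\to c^*e$ for some unit vector $e$;
\item[\rm(ii)] every sequence $y_n\in U_n$ with $\limsup|x_n-y_n|/t_n\le c^*$ satisfies $|y_n-\bar x_n|=o(t_n)$.
\end{itemize}
Then $\partial_tZ_n(t_n,x_n)\to-c^*$ and $\nabla Z_n(t_n,x_n)\to e$.
\end{theorem}

The assumptions persist when $(t_n,x_n)$ is moved by $o(t_n)$. The conclusion is therefore uniform on neighborhoods of any size $o(t_n)$. The theorem applies, for instance, to a V-shaped support away from its bisector, or to the exterior of a large ball away from its center. Here is its quantitative form.

\begin{theorem}\label{T4}
Assume \eqref{hol} and let $\lambda\in(0,1)$. There are $C,\eta>0$, depending only on $f$, $N$, $\theta$, $\rho$ and $\lambda$, with the following property. Let $t\ge2$ and $\log t\le M\le\eta t$. Let $u$ solve \eqref{eq} with
\[
u_0\ge\theta\ \text{ in }B_\rho,\qquad u_0=0\ \text{ in }B_{2c^*t-M}(2c^*t\,\eN).
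\]
Then, at every point $x$ such that $u(t,x)=\lambda$, $|x'|^2\le tM$ and $0\le x_N\le2c^*t$,
\[
|\partial_tZ(t,x)+c^*|+|\nabla Z(t,x)-\eN|\le C\sqrt{M/t}.
\]
\end{theorem}

\subsection{Comments on the proofs}

The vertical velocity and the slope of the level sets are quotients of solutions of the linearized equation, so they obey a maximum principle. We study the exposed points of the convex hull of their limit values. Each of these points is realized by a planar wave. A penalization by $\log|\partial_Nu|+\frac{c^*}2(x_N-c^*t)$ then leaves two possibilities: the minimal front, or a faster wave that invades an intermediate zero of $f$. The second one is excluded separately.

Several tools are borrowed. The reflection argument goes back to Jones \cite{J}. It was combined with retracting supersolutions, for unbounded supports and Fisher--KPP reactions, in \cite{HR2}. The phase plane constructions follow \cite{AW}. Lemma~\ref{grad} is in the spirit of Modica's estimate \cite{M}, and Lemma~\ref{OY} is a form of the Omori--Yau principle \cite{Y}. Step~6 in Section~\ref{s5} is close to the bounded width argument of Zlato\v s \cite{Z}. Theorem~\ref{T4} is modeled on Hamilton's gradient estimate for the heat equation \cite{H}, and its proof uses a doubling argument as in \cite{PQS}.

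\section{Barriers and a gradient bound}\label{s4}

Set $\sigma=c^*/2$ and $P=-\vp'\circ\vp^{-1}$. Then $P>0$ in $(0,1)$, $P(0)=P(1)=0$, and
\[
P'+f/P=c^*.
\]
We begin with two facts about ordinary differential equations.

\medskip\noindent{\bf(A)} Let $w>0$ solve $w''+cw'+Vw=0$ in $\R$, where $V$ is continuous and has finite limits $V_\pm$ at $\pm\infty$. Then $\xi=-w'/w$ solves $\xi'=\xi^2-c\xi+V$. It is bounded, since it does not blow up. Near $\pm\infty$, it can cross a value that is not a root of $X^2-cX+V_\pm$ in one direction only. Hence $\xi(\pm\infty)$ exists and is such a root.

For $w=-\vp'$ we have $\xi=P'(\vp)$. It follows that $P\in C^1([0,1])$, $P'(1)\le0$ and $f'(0)\le\sigma^2$, and that $P'(0)$ is a root of $X^2-c^*X+f'(0)$. The larger root is
\[
\kappa=\sigma+\sqrt{\sigma^2-f'(0)}\ge\sigma.
\]

\noindent{\bf(B)} Let $c\ge c^*$ and $s_0\in(0,1)$. If $G'+f/G=c$ and $G(s_0)>P(s_0)$, then $G$ extends to $[s_0,1]$ and $G>P$ there. Indeed,
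\[
(G-P)'=c-c^*+\frac f{GP}\,(G-P),
\]
so $G-P$ stays positive in $[s_0,1)$, and it is nondecreasing near $1$.

\begin{lemma}\label{bar}
Let $\lambda\in(0,1]$ and $c>0$. Let $G$ be Lipschitz continuous in $[0,\lambda]$, positive in $(0,\lambda]$ and increasing near $0$, with $G(0)=0$ and $G'+f/G\le c$. Let $\psi'=-G(\psi)$ with $\psi(0)=\lambda$, and let $s_0\ge0$ be such that $\psi$ is convex in $[s_0,+\infty)$. Take $r_0>0$, $c'=c+N/r_0$, $R\ge r_0+s_0$ and $T>0$.

Suppose that a solution $u$ satisfies $u\le\lambda$ in the cone $\{0\le t\le T,\ |x|\le R+c'(T-t)\}$, and $u(0,x)\le\psi(R+c'T-|x|)$ on its base. Then $u(T,x)\le\psi(R-\max(|x|,r_0))$ for $|x|\le R$.
\end{lemma}

\begin{proof}
Let $r(x)=|x|$ if $|x|\ge r_0$, and $r(x)=(|x|^2+r_0^2)/(2r_0)$ otherwise. Then $|x|\le r\le\max(|x|,r_0)$, $|\nabla r|\le1$ and $\Delta r\le N/r_0$. Since $\psi''+c\psi'+f(\psi)\le0$, the function $\bar u=\psi(R+c'(T-t)-r(x))$ satisfies
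\[
\partial_t\bar u-\Delta\bar u-f(\bar u)\ge|\psi'|\,(c'-c-\Delta r)+\psi''\,(1-|\nabla r|^2)\ge0
\]
almost everywhere in the cone. The comparison principle concludes the proof.
\end{proof}

\begin{lemma}\label{upper}
One has $P'(0)=\kappa$. Moreover, there is $C$ with the following property. If $u_0=0$ in $B_d(x_0)$ and $\delta\in(0,1]$, then
\begin{equation}\label{UB}
Z(t,x)\ge d-(c^*+2\delta)t-\max(|x-x_0|,N/\delta)-C\log(2/\delta)
\end{equation}
whenever the right-hand side is nonnegative.
\end{lemma}

\begin{proof}
If $P'(0)\ne\kappa$, then $P'(0)<\sigma$ and $f'(0)<\sigma^2$. On a small interval $(0,s_1]$, the function $G(s)=\sigma s$ then satisfies $G>P$ and $\sup(G'+f/G)<c^*$. Continue $G$ as a solution of $G'+f/G=c$. By (B), it is positive up to $s=1$ when $c=c^*$, hence also when $c$ is slightly smaller. Lemma~\ref{bar} with $\lambda=1$ now contradicts \eqref{spread}.

Next, let $G=P$ in $[0,\theta]$, and continue $G$ as a solution of $G'+f/G=c^*+\delta$. By (B), $P<G\le C$ in $(\theta,1]$. The associated profile $\psi$, with $\psi(0)=1$, coincides with $\vp(\cdot-s_\delta)$ beyond the point $s_\delta$ where it equals $\theta$. The function $D(\tau)=(G-P)(\psi(s_\delta-\tau))$ is bounded and solves $D'=\delta G+(f/P)D$. Here $f/P=c^*-P'$ has a positive lower bound in $[\theta,1)$. So $D$ reaches a size of order $\delta$ in bounded time and then grows exponentially, which gives $s_\delta\le C\log(2/\delta)$. It remains to apply Lemma~\ref{bar} with $r_0=N/\delta$ and $R=d-(c^*+2\delta)t$.
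\end{proof}

\begin{lemma}\label{grad}
Let $u_n$ be positive solutions of \eqref{eq} and let $t_n\to+\infty$. Assume that $\lambda_n=u_n(t_n,x_n)$ satisfies $\log\lambda_n=o(t_n)$. Then $|\nabla u_n(t_n,x_n)|/\lambda_n$ is bounded. If $\lambda_n\to0$, its upper limit is at most $\kappa$.
\end{lemma}

\begin{proof}
Fix $c>c^*$, let $\kappa_c$ be the larger root of $X^2-cX+f'(0)$, and take $k\in(\kappa,\kappa_c)$. Choose $\delta,\beta\in(0,1)$ such that
\[
P(s)<ks,\qquad k+\frac{f(s)}{ks}<c,\qquad f(s)\le\beta k^2s\qquad\text{for }s\in(0,\delta].
\]
For $K,\e,t>0$, let $G(t,\cdot)$ solve
\[
\partial_sG+\frac{f(s)}G=c+\frac{K|\log s|}t,\qquad G(t,0)=\e.
\]
Then $G>ks$ in $[0,\delta]$. By (B) and comparison, $G\ge s/C$ in $[0,1]$. Here and below, $C$ does not depend on $K,\e,t,s$. With $\ell=1+|\log s|$, an integration gives
\begin{equation}\label{Gest}
|G-\e-Ks\ell/t|\le Cs.
\end{equation}
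Hence $G\ge s(1+K\ell/t)/C$, and $G^2\ge Ks^2\ell/(Ct)$. On the other hand,
\[
-\partial_tG=\frac K{t^2}\int_0^s|\log\tau|\exp\Big(\int_\tau^s\frac f{G^2}\Big)d\tau\le\frac{CK}{t^2}\int_0^s|\log\tau|\Big(\frac s\tau\Big)^\beta d\tau\le\frac{CKs\ell}{t^2}.
\]
We can therefore fix $K$, independently of $\e$, so that $\partial_tG+KG^2/(ts)>0$.

We claim that $|\nabla u|\le G(t,u)$ for every solution $u$. For small $t$ one has $|D^2u|\le C/t$, and so $|\nabla u|\le C\sqrt{u/t}$ because $u\ge0$. By \eqref{Gest}, also $G\ge\e+Ks\ell/(2t)$ for small $t$. This lower bound exceeds $2C\sqrt{s/t}$ for $s$ below some $s_\e>0$, by the arithmetic-geometric inequality. It does so for $s\ge s_\e$ as well if $t$ is small. Thus $\sup_x(|\nabla u|-G(t,u))\le-\e/2$ for small $t$.

Suppose that this supremum vanishes at a first time. After replacing $u$ by a limit of spatial translates, we may assume that it is attained. At that point let $e=\nabla u/|\nabla u|$. The function $e\cdot\nabla u-G(t,u)$ is maximal there, and yet
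\[
(\partial_t-\Delta)\big(e\cdot\nabla u-G(t,u)\big)=G^2\,\partial_s\Big(\partial_sG+\frac fG\Big)-\partial_tG=-\frac{KG^2}{tu}-\partial_tG<0.
\]
This contradiction proves the claim.

Now take $\e=\lambda_n^2$. By \eqref{Gest}, $g=G(t_n,s)/s$ is bounded for $s\in[\lambda_n^2,\lambda_n]$, which gives the first assertion. If $\lambda_n\to0$, then $s\,\partial_sg=c-g-f'(0)/g+o(1)$ on this interval, whose logarithmic length tends to $+\infty$. Hence $\limsup g(\lambda_n)\le\kappa_c$. Finally let $c\downarrow c^*$.
\end{proof}

\section{Solutions that are flat at a large scale}\label{s5}

From now on we write $z=x_N-c^*t$.

\begin{proposition}\label{loc}
Let $m_n\to+\infty$ with $m_n=o(L_n)$. Let $u_n:(-2L_n,+\infty)\times\R^N\to(0,1)$ solve \eqref{eq}. Assume that, in the set $\{|t|\le L_n,\ |x|\le L_n\}$,
\begin{gather}
u_n\le e^{-\kappa(z-m_n)},\qquad\inf_{z\le-m_n}u_n\to1,\label{F1}\\
|\nabla u_n|\le-C\,\partial_Nu_n+e^{-L_n}.\label{F2}
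\end{gather}
Then $\partial_tZ_n(0,0)\to-c^*$ and $\nabla Z_n(0,0)\to\eN$.
\end{proposition}

We drop the index of $u_n$ and pass to subsequences freely. A sequence of points $p_n\in\R\times\R^N$, defined for infinitely many $n$, is \emph{admissible} if $|p_n|=o(L_n)$. A property holds \emph{near the origin} if, for every $R_n=o(L_n)$, it holds in $\{|p|\le R_n\}$ for $n$ large.

By diagonal extraction, the set of limits of a given quantity along admissible sequences is closed. Likewise, a quantity that is bounded along each admissible sequence is bounded near the origin by a single constant. The assumptions persist if $m_n$ is increased. So, when an admissible sequence $(p_n)$ is given, we may assume that $|p_n|\le m_n$.

\begin{lemma}\label{OY}
Let $(p_n)$ be admissible, and let $K_n\to+\infty$ with $K_n=o(L_n)$. Let $F_n$ be continuous with values in $[-\infty,+\infty)$, and regular in the sense of Section~1.3 where it is finite. Assume that $F_n(p_n)$ is finite and that $F_n\le F_n(p_n)+CK_n$ near the origin. Then there is an admissible sequence $(\bar p_n)$ such that
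\[
F_n(\bar p_n)\ge F_n(p_n),\qquad\nabla F_n(\bar p_n)\to0,\qquad(\partial_t-\Delta)F_n(\bar p_n)\ge-o(1),
\]
and such that $F_n(\bar p_n+\cdot)\le F_n(\bar p_n)+o(1)$ locally uniformly.
\end{lemma}

\begin{proof}
Maximize $F_n-(K_n/L_n)^{1/4}\langle\cdot-p_n\rangle$ in the ball with center $p_n$ and radius $\sqrt{K_nL_n}$. A maximum point lies within $CK_n^{3/4}L_n^{1/4}=o(\sqrt{K_nL_n})$ of $p_n$, and has the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loc}]
Let $h=-\partial_Nu$.

\medskip\noindent\emph{Step 1: first bounds.} We show that, near the origin,
\begin{equation}\label{b1}
h\ge e^{-C(m_n+|z|)},\qquad|\nabla u|\le Ch,\qquad|\partial_tu|+|\nabla u|\le Cu,\qquad\log u+\sigma z\le\sigma m_n.
\end{equation}
Fix $(t,x)$ and let $m=m_n+|z|=o(L_n)$. By \eqref{F1}, at time $t-m$ there is a point within distance $Cm$ of $x$ at which $h\ge1/(6m)$. Let $w$ solve the linearized equation, with the constant datum $e^{-L_n/2}$ at time $t-2m$. Up to time $t+1$ we have $w=e^{-L_n/2+O(m)}$, and so $h+w>0$ by \eqref{F2}. A chain of $O(m)$ Harnack inequalities gives $(h+w)(t,x)\ge e^{-Cm}$. This proves the first bound, and the second follows from \eqref{F2}.

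Integrating the first bound in $x_N$ gives $\log u=o(L_n)$. Hence $|\nabla\log u|\le C$, by Lemma~\ref{grad}. Test the equation $(\partial_t-\Delta)\log u=|\nabla\log u|^2+f(u)/u$ against a cutoff function in $x$. This shows that $\log u$ has bounded oscillation on unit balls of space-time. Schauder estimates then give $|\partial_tu|\le Cu$. The last bound follows from \eqref{F1}, since $u\le1$ and $\kappa\ge\sigma$.

\medskip\noindent\emph{Step 2: no plateau at an unstable zero.} Let $\beta\in(0,1)$ satisfy $f(\beta)=0<f'(\beta)$. We show that no admissible sequence satisfies $u(p_n)\to\beta$ and $h(p_n)\to0$.

Suppose that one does. Let $g(s)=\delta^2-(s-\beta)^2$, with $\delta$ so small that $[\beta-\delta,\beta+\delta]\subset(0,1)$ and $f'\ge f'(\beta)/2$ in this interval. Let $F=\log(g(u)^+/h)$. Then $F(p_n)\to+\infty$, and $F\le Cm_n$ by \eqref{F1} and \eqref{b1}. At the points given by Lemma~\ref{OY} we have $h/g(u)\to0$. Since $g'f\le0$, we get there
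\[
-o(1)\le(\partial_t-\Delta)F=\frac{g'f}g-(\log g)''|\nabla u|^2-f'-|\nabla\log h|^2\le C\frac{h^2}{g^2}-\frac{f'(\beta)}2,
\]
which is impossible.

\medskip\noindent\emph{Step 3: bounded velocity.} We show that there is $A$ such that
\begin{equation}\label{b2}
|\partial_tu|+|\nabla u|\le Ah\qquad\text{near the origin.}
\end{equation}
Otherwise, for one choice of sign, $\pm\partial_tu\ge2A_nh$ along an admissible sequence $(p_n)$, with $A_n\to+\infty$ and $A_n\le m_n$. Set
\[
F=\log(\pm\partial_tu-A_nh)^+-g(u)+\frac\sigma2z,\qquad g(s)=\frac12\log s+\sqrt{A_n}\int_0^sf.
\]
By \eqref{b1}, $F\le Cm_n$ near the origin and $F(p_n)\ge-Cm_n$. At the points given by Lemma~\ref{OY}, $F$ is finite, and so $|\nabla u|\le Ch\le Cu/A_n$. Hence $g'(u)\nabla u\to0$ and $g''(u)|\nabla u|^2\to0$. It follows that $\nabla\log(\pm\partial_tu-A_nh)\to-\frac\sigma2\eN$, and that
\[
-o(1)\le(\partial_t-\Delta)F=f'(u)-\frac{f(u)}{2u}-\sqrt{A_n}\,f(u)^2+\frac{\sigma^2}4-\sigma^2+o(1).
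\]
Let $\beta$ be a limit of $u$ at these points. Then $f(\beta)=0$. Also $\beta\ne0$, because $f'(0)/2<3\sigma^2/4$. So $f'(\beta)\ge3\sigma^2/4$, and in particular $\beta\ne1$. Since $h\to0$, this contradicts Step~2.

\medskip\noindent\emph{Step 4: compactness.} By \eqref{b2},
\[
u(t+2,x)-u(t+2,x+\eN)\le u(t-1,x-3A\eN)-u\big(t-1,x+(1+3A)\eN\big).
\]
Both sides are integrals of $h$. By the Harnack inequality, the right side is at most $Ch(t,x)$, and the left side controls the maximum of $h$ on the unit ball around $(t,x)$. Thus $\log h$ has bounded oscillation on unit balls, and $|\nabla\log h|\le C$ near the origin. Define
\[
q=(a,b)=\frac{(\partial_tu,\nabla_{x'}u)}h,\qquad q^*=(c^*,0),\qquad\cL=\partial_t-\Delta-2\nabla\log h\cdot\nabla,\qquad\Lambda=\log h+\sigma z.
\]
Here $a$ and $b$ are the vertical velocity and the slope of the level sets. We have
\begin{equation}\label{LL}
\cL q=0,\qquad\cL\Lambda=f'(u)-\sigma^2-|\nabla\log h+\sigma\eN|^2,\qquad\Lambda\le Cm_n.
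\end{equation}

Let $(p_n)$ be admissible. Up to a subsequence, the translates of $u$, $h/h(p_n)$ and $q$ by $p_n$ converge locally uniformly, together with their spatial gradients. Call the limits $v$, $H>0$ and $q_\infty=(a_\infty,b_\infty)$. The functions $H$ and $q_\infty H$ solve the equation linearized at $v$. In the sense of distributions,
\begin{equation}\label{compat}
(\partial_t,\nabla_{x'})v=-q_\infty\,\partial_Nv,\qquad(\partial_t,\nabla_{x'})H=-\partial_N(q_\infty H).
\end{equation}

Let $\cQ$ be the compact set of all limits of $q$ along admissible sequences. Let $\cP$ be the set of \emph{plateau values}, that is, of those $\beta\in[0,1]$ such that $u\to\beta$ and $h\to0$ along an admissible sequence. For such a sequence $v\equiv\beta$, so $f(\beta)=0$. By Step~2, $f'(\beta)\le\sigma^2$ for all $\beta\in\cP$.

\medskip\noindent\emph{Step 5: exposed points.} Let $q_0=(a_0,b_0)\ne q^*$ be an exposed point of the convex hull of $\cQ$. We show that
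\begin{equation}\label{exposed}
a_0\ge c^*(1+|b_0|^2)\qquad\text{and}\qquad\cP\cap(0,1)\ne\emptyset.
\end{equation}
There is an affine function $E$ with $E(q_0)=0$ and $E<0$ in $\cQ\setminus\{q_0\}$. Take an admissible sequence with $q(p_n)\to q_0$, and $K_n$ with $m_n=o(K_n)$ and $K_n=o(L_n)$. Apply Lemma~\ref{OY} to
\[
F=K_nE(q)+\Lambda.
\]
Since $\Lambda(p_n)\ge-Cm_n$ and $\Lambda\le Cm_n$, we get $E(q(\bar p_n))\ge-o(1)$. Consider the limits around $\bar p_n$. The function $E(q_\infty)H$ is nonpositive and vanishes at the origin. By the strong maximum principle, $q_\infty\equiv q_0$ for $t\le0$.

By \eqref{compat}, for $t\le0$ the functions $v$ and $H$ depend only on
\[
s=x\cdot\nu-ct,\qquad\text{where}\quad\nu=\frac{(-b_0,1)}{\sqrt{1+|b_0|^2}},\quad c=a_0\nu_N.
\]
They solve $v''+cv'+f(v)=0$ and $H''+cH'+f'(v)H=0$ in $\R$, and $v'\le0$. The limits $v(\pm\infty)$ belong to $\cP$. By (A), $\xi=-H'/H$ has limits $\xi_\pm$. For $t\le0$, $\cL\Lambda$ converges locally uniformly to
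\[
\Theta(s)=f'(v)-\sigma^2-|\xi\nu-\sigma\eN|^2.
\]
We have $\Theta(\pm\infty)<0$. Otherwise $f'(v(\pm\infty))=\sigma^2$, $\nu=\eN$ and $\xi_\pm=\sigma$. Then (A) gives $c=c^*$, that is, $q_0=q^*$.

Write $Dy=y'+(c-2\xi)y$. We claim that
\begin{equation}\label{noy}
\text{no bounded $y\in C^1(\R)$ satisfies }\ \sup_\R\,(\Theta-Dy)<0.
\end{equation}
Suppose that such a function exists. For a cutoff function $0\le\chi\le1$,
\[
\Theta-D(\chi y)=\chi(\Theta-Dy)+(1-\chi)\Theta-\chi'y.
\]
Take $\chi$ compactly supported, equal to $1$ on a large interval, and with $\chi'$ small. This expression is then at most $-2\e$ for some $\e>0$. Let $g$ be a primitive of $\chi y$, which is bounded, and set $\Psi=g(s)+\e t-\e'\langle x\rangle$ with $\e'>0$ small. We center the coordinates at $\bar p_n$. On each compact subset of $\{t\le0\}$, for $n$ large,
\[
\cL(F+\Psi)=\Theta-D(\chi y)+\e+O(\e')+o(1)<0.
\]
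But $\Psi\to-\infty$ at infinity in $\{t\le0\}$, and $F\le F(0)+o(1)$ locally uniformly. So $F+\Psi$ has a local maximum relative to $\{t\le0\}$ at a bounded distance from the origin. This contradiction proves \eqref{noy}.

The Riccati equation for $\xi$ gives the identity
\[
\Theta-D(\xi-\sigma\nu_N)=\sigma(c\nu_N-c^*).
\]
By \eqref{noy}, $c\nu_N\ge c^*$. This is the first part of \eqref{exposed}. As $q_0\ne q^*$, it implies $c>c^*$. Then $c^2>4f'(v(\pm\infty))$, so $\xi_\pm\ne c/2$.

The identity and \eqref{noy} also show that $Dy=1$ has no bounded solution. Let $w=\exp\int_0^s(c-2\xi)$. The function $w^{-1}\int_{s_0}^sw$ is a bounded solution in each of the following cases:
\begin{itemize}
\item $\xi_-,\xi_+<c/2$, with $s_0=-\infty$;
\item $\xi_-,\xi_+>c/2$, with $s_0=+\infty$;
\item $\xi_+<c/2<\xi_-$, with $s_0=0$.
\end{itemize}
Therefore $\xi_-<c/2<\xi_+$.

If $v$ were constant, the bounded function $\xi$ would lie between the roots of $X^2-cX+f'(v)$, and would be nonincreasing. So $v$ is not constant, and $H$ is a multiple of $-v'$. Suppose that $v(+\infty)=0$. Then $G=-v'\circ v^{-1}$ solves $G'+f/G=c$, with $G'(0)=\xi_+>\kappa=P'(0)$. By (B), $G$ cannot vanish at $v(-\infty)$, which is absurd. Hence $v(+\infty)\in\cP\cap(0,1)$, and \eqref{exposed} is proved.

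A compact convex set is the closed convex hull of its exposed points (Straszewicz's theorem, see \cite[Section~18]{Ro}). We conclude that
\begin{equation}\label{ball}
a\ge c^*(1+|b|^2)\ \text{ in }\cQ,\qquad\text{and}\qquad\cQ=\{q^*\}\ \text{ if }\cP\cap(0,1)=\emptyset.
\end{equation}

In Steps~6 and~7 we assume that $u(p_n+\cdot)\to\beta\in(0,1)$ locally uniformly, for an admissible sequence $p_n=(t_n,x_n)$, and we reach a contradiction. Note that $\beta<\theta$, since $f(\beta)=0$.

\medskip\noindent\emph{Step 6: no plateau if $\kappa>\sigma$.} For small $\delta,\e>0$, the function $G=(1-\e)P$ satisfies
\[
G'+\frac fG=c^*-\e P'+\frac\e{1-\e}(c^*-P')\le c:=c^*-\e(\kappa-\sigma)\qquad\text{in }(0,\delta].
\]
Continue $G$ as a solution of $G'+f/G=c$. If $\e$ is small, $G$ stays positive up to $\theta$. Let $\psi$ be the profile of Lemma~\ref{bar} with $\lambda=\theta$. Since $G'(0)<\kappa$, we have $\psi(s)\ge e^{-\kappa s}/C$. Choose $r_0$ so that $c'=c+N/r_0<c^*$, fix a large $R$, and take $T_n$ with $m_n=o(T_n)$ and $T_n=o(L_n)$.

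By \eqref{ball}, $\partial_tu\ge c'|\nabla u|$ near the origin. Since $u(t_n,\cdot)<\theta$ in $B_R(x_n)$, it follows that $u\le\theta$ in the cone
\[
\{t_n-T_n\le t\le t_n,\ |x-x_n|\le R+c'(t_n-t)\}.
\]
On the base of this cone let $s=R+c'T_n-|x-x_n|$. There we have $z-m_n\ge s+(c^*-c')T_n-Cm_n$. So $u\le\psi(s)$ on the base for $n$ large, by \eqref{F1}. Lemma~\ref{bar} gives $\beta\le\psi(R-r_0)$, which is false if $R$ is large.

\medskip\noindent\emph{Step 7: no plateau if $\kappa=\sigma$.} Here $f'(0)=\sigma^2$. We show that low levels move with speed close to $c^*$, whereas high levels move faster when a plateau lies ahead of them.

\emph{(a) Low levels.} Let $\cQ_0\subset\cQ$ be the compact set of limits of $q$ along admissible sequences on which $u\to0$. We claim that $\cQ_0=\{q^*\}$. If not, its convex hull has an exposed point $q_0\ne q^*$. Define $E$, $\nu$ and $c$ as in Step~5, with $\cQ_0$ in place of $\cQ$. By \eqref{ball}, $c>c^*$. So the roots of $X^2-cX+\sigma^2$ satisfy $0<\mu_-<\sigma<\mu_+$.

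Consider any admissible sequence $(\tilde p_n)$ on which $u\to0$ and $q\to q_0$. As in Step~5, $q_\infty\equiv q_0$ for $t\le0$. For such times, the limit $w>0$ of $u(\tilde p_n+\cdot)/u(\tilde p_n)$ depends only on $s$ and solves $w''+cw'+\sigma^2w=0$. Lemma~\ref{grad} gives $|w'|\le\sigma w$. Hence $w=H=e^{-\mu_-s}$. Fix $\tau>0$ with $(1+\tau)\mu_-^2<\sigma^2$. Along $(\tilde p_n)$ we obtain
\begin{equation}\label{slow}
\cL\Lambda\to-|\mu_-\nu-\sigma\eN|^2<0,\qquad\frac{\cL(u^\tau)}{\tau u^\tau}\to\sigma^2-(1+\tau)\mu_-^2>0.
\end{equation}

Fix one such sequence, with $|\tilde p_n|\le m_n$, and take $J_n\to+\infty$ such that $J_nu(\tilde p_n)^\tau\to0$. Apply Lemma~\ref{OY} to $F=K_n(E(q)-J_nu^\tau)+\Lambda$, with $K_n$ as in Step~5. At the resulting points, $E(q)-J_nu^\tau\ge-o(1)$. So $u\to0$ there, and then $q\to q_0$. Thus \eqref{slow} holds at these points, which contradicts $\cL F\ge-o(1)$. The claim is proved.

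\emph{(b) A fast subsolution.} Fix $\delta\in(0,\beta)$ such that $f>0$ in $(0,\delta]$. For $\lambda\in(\theta,1)$, let $\psi$ solve
\[
\psi''+c\psi'+f(\psi)=0,\qquad\psi(0)=\lambda,\qquad\psi'(0)=0.
\]
First take $c=c^*$. As $f>0$ in $[\theta,\lambda]$, the function $\psi$ decreases until it reaches $\theta$. In $[\theta,\lambda)$, $G=-\psi'\circ\psi^{-1}$ satisfies $G<P$ and $(P-G)'=f/G-f/P\ge0$. Hence $0<P(\theta)-G(\theta)\le P(\lambda)$. Fix $\lambda$ so close to $1$ that, by continuous dependence, $G>0$ in $[\delta/3,\lambda)$. By continuous dependence again, there are $c>c^*$ and $s_1>0$ such that $\psi'<0$ in $(0,s_1]$ and $0<\psi(s_1)<\delta$.

Take $c'\in(c^*,c)$ and $R\ge(N-1)/(c-c')$. Then $\psi((|x|-R-c't)^+)$ is a subsolution of \eqref{eq} in $\{t\ge0,\ |x|\le R+s_1+c't\}$.

\emph{(c) The plateau closes.} Near the origin, each level set $\{u=s\}$ is a graph $x_N=X_s(t,x')$. It is $A$-Lipschitz by \eqref{b2}, and it lies in $\{|z|\le2m_n\}$. By (a), there is $\mu\in(0,\delta)$ such that $\partial_tX_\mu\le(c^*+c')/2$ near the origin. Since $\cP\cap[\mu,\delta]=\emptyset$, we also have $X_\mu-X_\delta\le C$.

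Fix $x'=x_n'$ and let $W(t)=X_\mu-X_\lambda$. Set $C_1=(1+A)(R+s_1)$ and $T=2(C_1+1)/(c'-c^*)$. At time $t$, we have $u\ge\lambda$ in the ball $B_{R+s_1}(y)$, where $y=(x',X_\lambda-C_1)$. By the Lipschitz bounds, there is a constant $W_0$ such that $W(t)\ge W_0$ implies $u\ge\delta$ in $[t,t+T]\times B_{R+s_1+c'T}(y)$. Comparison with the subsolution of (b) then gives $X_\lambda(t+T)\ge X_\lambda(t)+c'T-C_1$. Therefore
\[
W(t)\ge W_0\quad\Longrightarrow\quad W(t+T)\le W(t)-1.
\]
Now $W(t_n)\to+\infty$, because $\mu<\beta<\lambda$, and $|W'|\le2A$. By induction, $W(t_n-jT)\ge W(t_n)+j$ for all integers $0\le j\le5m_n$. This contradicts $W\le4m_n$.

\medskip\noindent\emph{Step 8: conclusion.} We now know that $\cP\cap(0,1)=\emptyset$, and so $\cQ=\{q^*\}$ by \eqref{ball}. Let $\varrho=h/P(u)$. Since $(\partial_tZ,\nabla Z)=\varrho\,(-a,-b,1)$, it remains to prove that $\varrho(0,0)\to1$.

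Suppose first that $u(0,0)$ has a limit in $(0,1)$. Then $v$ is a monotone planar wave with speed $c^*$, and its limits belong to $\cP\subset\{0,1\}$. So $v$ is a shift of $\vp$, and $\varrho(0,0)\to1$.

In the two other cases we argue on the line $\{t=0,\ x'=0\}$. Near the origin, $\partial_tu=(c^*+o(1))h$ and $\Delta_{x'}u=\operatorname{div}_{x'}(bh)=o(h)$. Hence
\begin{equation}\label{ode}
-\partial_N\log h=c^*-\frac{f}{\varrho P}+o(1),\qquad\partial_N\varrho=(\varrho-1)\Big(\varrho P'-\frac fP\Big)+o(\varrho).
\end{equation}
Assume that $|\varrho(0,0)-1|\ge\e$, with $\e>0$ small.

Let $u(0,0)\to1$. Below the origin, $\varrho P'-f/P\le-c^*+o(1)$ as long as $\varrho$ is bounded. So $|\varrho-1|$ grows as $x_N$ decreases. If $\varrho<1$, then $\varrho$ vanishes within a bounded distance, which is absurd. If $\varrho>1$, then $\varrho$ exceeds any given constant within a bounded distance, and stays above it. From there on, $h$ grows exponentially, by \eqref{ode}. This contradicts \eqref{b1} after a distance $O(m_n)$.

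Let $u(0,0)\to0$. By Lemma~\ref{grad}, $\varrho(0,0)\le1-\e$. Above the origin, and at bounded distances below it, $\partial_N\varrho=(\varrho-1)(\kappa\varrho+\kappa-2\sigma)+o(1)$. If $\kappa=\sigma$, then $\varrho$ vanishes at a bounded distance below the origin, which is absurd. If $\kappa>\sigma$, then $\varrho$ stays below $1-\e$ above the origin, and so $-\partial_N\log u\le(1-\e/2)\kappa$ there. Since $u(0,0)\ge e^{-Cm_n}$, this contradicts \eqref{F1} after a distance $O(m_n)$.
\end{proof}

\section{Convergence to the front: proofs of Theorems~\ref{T3} and~\ref{T1}}\label{s6}

\subsection{Proof of Theorem~\ref{T3}}

Choose coordinates in which $(t_n,x_n)$ is the origin and $e=\eN$. The initial time is then $-t_n$. It suffices to check the assumptions of Proposition~\ref{loc} along a subsequence of any given subsequence.

We may assume that $\dist(t_ny,U_n)/t_n$ converges locally uniformly to the distance $D(y)$ to a closed set. By (i) and (ii), $-c^*\eN$ is the only point of this set nearest to $0$. Hence $D$ is differentiable at $0$:
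\begin{equation}\label{D1}
D(y)=c^*+y_N+o(|y|).
\end{equation}
Moreover, there is $\beta\in(0,1)$ such that
\begin{equation}\label{D2}
D(y)\ge c^*-\beta|y|\qquad\text{whenever }y_N\ge-|y|/2.
\end{equation}
For small $y$ this follows from \eqref{D1}, and for large $y$ it is trivial. In between it follows by compactness, because $D(y)>c^*-|y|$ outside the segment $[-c^*\eN,0]$.

\medskip\noindent\emph{Step 1: proof of \eqref{F1}.} For $|t|,|x|\le\eta t_n$, both $|x-\bar x_n|$ and $\dist(x,U_n)$ equal $c^*(t_n+t)+z$, up to an error at most $(\omega(\eta)+o(1))t_n$. Here $\omega(\eta)=o(\eta)$ as $\eta\to0$. For each integer $j\ge2$, take $\eta_j\in(0,1/j]$ with $\omega(\eta_j)\le\eta_j/(4j)$. For $n$ large and $|t|,|x|\le\eta_jt_n$, \eqref{spread} and \eqref{UB} give
\[
u_n\ge1-1/j\quad\text{if }z\le-\eta_jt_n/j,\qquad u_n\le\vp(z-\eta_jt_n/j)\quad\text{if }z\ge\eta_jt_n/j.
\]
Let $j=j_n\to+\infty$ slowly, and set $L_n=\eta_jt_n=o(t_n)$ and $m_n=L_n/j$. Since $\log\vp(s)=-\kappa s+o(s)$ as $s\to+\infty$, we obtain \eqref{F1} after increasing $m_n$ by $o(L_n)$.

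\medskip\noindent\emph{Step 2: proof of \eqref{F2}.} We choose constants in the following order. Take $c\in(c^*,c^*/\beta)$ and $K=(\|f'\|_\infty+1)/\sigma$. Take $K'\ge1$ with $\beta(c+K/K')<c^*$. Take $\e\in(0,1/2)$ with $2\e(cK'+K)<c^*$. For $\eta>0$ small enough, we then have
\begin{equation}\label{D3}
D(y)>c^*(1-\tau)\qquad\text{if}\quad\eta\le\tau\le1,\quad|y|\le c\tau+K\eta,\quad y_N\ge-\e|y|.
\end{equation}
This follows from \eqref{D2} when $\tau\ge K'\eta$. When $\tau\le K'\eta$, \eqref{D1} gives $D(y)\ge c^*-2\e|y|>c^*(1-\eta)$.

Let $|x_0|\le L_n$, and let $\nu$ be a unit vector with $|\nu-\eN|\le\e$. Let $\Omega=\{(x-x_0)\cdot\nu>0\}$, and let $\mathcal R$ be the reflection across $\partial\Omega$. In $\Omega$ we compare the functions
\[
w(t,x)=u_n(t,x)-u_n(t,\mathcal Rx),\qquad\bar w(t,x)=\exp\Big(\sigma\big(\sqrt{r_0^2+|x|^2}+ct-K\eta t_n\big)\Big).
\]
For a large fixed $r_0$, we have $(\partial_t-\Delta)\bar w\ge(\sigma^2+\delta)\bar w$ for some $\delta>0$.

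Consider the bounded set where $-t_n\le t\le-\eta t_n$, $x\in\Omega$ and $\bar w\le1$. By \eqref{D3} and \eqref{UB}, $u_n\to0$ uniformly in this set, and the initial datum vanishes near its base. So, wherever $w>\bar w$ and $t\le-\eta t_n$, both terms of $w$ are small. As $f'(0)\le\sigma^2$, we get $(\partial_t-\Delta)w\le(\sigma^2+\delta)w$ there. Since $w=0$ on $\partial\Omega$, the maximum principle gives $w\le\bar w$ up to time $-\eta t_n$. At later times it gives $w\le e^{\|f'\|_\infty(t+\eta t_n)}\bar w$. By the choice of $K$,
\[
w\le e^{-\eta t_n+o(t_n)}\qquad\text{for }|t|\le L_n\text{ and }x\in\Omega\cap B_1(x_0).
\]
Now $w(t,x_0)=0$ and $D^2w$ is bounded. Hence $\nu\cdot\nabla u_n(t,x_0)\le e^{-\eta t_n/3}$ for $n$ large, uniformly in $t$, $x_0$ and $\nu$. If $\nabla u_n(t,x_0)\ne0$, take $\nu$ parallel to $\eN+\frac\e2\nabla u_n/|\nabla u_n|$. This yields \eqref{F2}, and the proof is complete.\qed

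\subsection{Proof of Theorem~\ref{T1}}

Under \eqref{nc}, let $\bar x_n$ be the center of a fixed ball of radius $\rho$ contained in $U$. If $\nabla\gamma\to0$ and $(x_n')$ is arbitrary, let $\bar x_n=(x_n',\gamma(x_n')-C)$ with $C$ large. In both cases, $B_\rho(\bar x_n)\subset U$ and $|x_n'-\bar x_n'|=o(t_n)$. Moreover, for each $\e>0$ there is $C_\e$, independent of $n$, such that
\[
U-\bar x_n\subset\{y_N\le\e|y'|+C_\e\}.
\]
By \eqref{spread}, \eqref{UB} and the monotonicity in $x_N$, the point $x_n=(x_n',X_\lambda(t_n,x_n'))$ satisfies $x_n=\bar x_n+c^*t_n\eN+o(t_n)$. This is condition (i) of Theorem~\ref{T3}. Condition (ii) holds with $U_n=\overline U$, because the closed ball $\overline{B_{c^*}(c^*\eN)}$ meets $\{y_N\le0\}$ only at $0$.

Theorem~\ref{T3} now gives \eqref{conv} locally uniformly. The convergence is uniform in $x_N$ by monotonicity, and it extends to the derivatives by Schauder estimates.

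For the converse, the assumption gives $\partial_tX_\lambda(t,0)\to c^*$, and so $X_\lambda(t,0)/t\to c^*$. Suppose that $\gamma(y_j')\ge\delta|y_j'|$, with $\delta>0$ and $|y_j'|\to+\infty$. Then $U$ contains a ball of radius $\rho$ at a bounded distance from $(y_j',\delta|y_j'|)$. Let $K>1$ and $t_j=K|y_j'|/c^*$. By \eqref{spread},
\[
\liminf_{j\to+\infty}\frac{X_\lambda(t_j,0)}{t_j}\ge c^*\,\frac{\delta+\sqrt{K^2-1}}K.
\]
The right-hand side exceeds $c^*$ for large $K$, a contradiction.\qed

\section{Rates of flattening: proofs of Theorems~\ref{T4} and~\ref{T2}}\label{s7}

In this section \eqref{hol} holds. Let $\xi=P'(\vp)$ and $k=c^*-2\xi$. The phase of a solution satisfies
\begin{equation}\label{eqZ}
\partial_tZ=\Delta Z-\xi(Z)\big(|\nabla Z|^2-1\big)-c^*.
\end{equation}
By Section~\ref{s4},
\[
k(-\infty)\ge c^*,\qquad k(+\infty)=2(\sigma-\kappa)\le0,\qquad k'=2\big(\sigma^2-f'(\vp)\big)-\frac{k^2}2,\qquad k'(\pm\infty)=0.
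\]
By \eqref{hol}, $f'(\vp(s))=f'(0)+O(e^{-2\mu s})$ as $s\to+\infty$, for some $\mu>0$. This implies
\begin{equation}\label{k}
k'(s)\le Ce^{-2\mu s}\qquad\text{and}\qquad k(s)\le\frac C{1+s}\qquad\text{for }s\ge0.
\end{equation}
Indeed, if $\kappa=\sigma$, then $k'\le Ce^{-2\mu s}-k^2/2$, and $C/(1+s)$ is a supersolution for large $C$. If $\kappa>\sigma$, then $d=k-k(+\infty)$ solves $d'=(|k(+\infty)|+o(1))d+O(e^{-2\mu s})$, and we integrate from $+\infty$.

\subsection{A logarithmic bound on the lag}

\begin{lemma}\label{lag}
There is $C$ such that, if $t\to+\infty$ and $0\le r=o(t)$, then eventually
\[
\vp^{-1}(\underline u(t,x))\le r+C\Big(\log t+\frac{r^2}t\Big)\qquad\text{for }|x|\le c^*t+r.
\]
\end{lemma}

\begin{proof}
View the phase $Z$ of $\underline u$ as a function of $t$ and $r=|x|-c^*t$. It is nondecreasing in $r$. By \eqref{spread} and \eqref{UB}, it vanishes at some $r=o(t)$. Fix a small $\e>0$. By Theorem~\ref{T3}, there are $\eta\in(0,\sigma)$ and $T\ge2$ such that $|\partial_rZ-1|\le\e$ for $t\ge T$ and $|r|\le\eta t$. In this region consider
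\[
Z-r-\frac{AZ^2}t-K\log t.
\]
If $T$, then $A$, then $K$ are large, this function is negative for $|r|=\eta t$ and for $t=T$.

Suppose that it vanishes at a first time. At the contact point set $y=-2AZ/t$. Then
\[
(1+y)\partial_rZ=1,\qquad(1+y)\partial_{rr}Z\le\frac{CA}t,\qquad(1+y)\partial_tZ\ge\frac Kt-\frac{y^2}{4A}.
\]
In particular $|y|\le2\e$. Inserting these relations in \eqref{eqZ}, written in the variables $(t,r)$, gives
\[
\frac Kt\le\frac{CA}t-k(Z)\,y+\Big(\frac1{4A}-\frac{\xi(Z)}{1+y}\Big)y^2.
\]
Fix $Z_0$ such that $k\ge\sigma$ in $(-\infty,-Z_0]$ and $\xi\ge\sigma/2$ in $[Z_0,+\infty)$. If $Z\le-Z_0$, then $y>0$, and the last two terms have a negative sum since $\e$ is small. If $Z\ge Z_0$, the last term is negative, and $-ky\le CA/t$ by \eqref{k}. If $|Z|\le Z_0$, both terms are $O(A/t)$. In all cases we get a contradiction for $K$ large.

Hence $Z\le r+K\log t+AZ^2/t$. If $0\le r=o(t)$, then $Z=o(t)$, so that $Z^+\le2(r+K\log t)$. The lemma follows.
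\end{proof}

\subsection{Proof of Theorem~\ref{T4}}

Suppose that the theorem is false. Then there are solutions $u_n$, times $t_n\to+\infty$, numbers $\log t_n\le M_n=o(t_n)$ and points $p_n=(t_n,x_n)$ as in the statement, such that
\begin{equation}\label{false}
\big(|\partial_tZ+c^*|+|\nabla Z-\eN|\big)(p_n)\,\sqrt{t_n/M_n}\to+\infty.
\end{equation}
We drop most indices. Set $\zeta=Z-z$ and $R=\sqrt{t_nM}$, so that $M=o(R)$ and $R=o(t_n)$. Let
\[
\cD=\{t_n/2\le t\le t_n,\ |x'|\le2R,\ |z|\le2R\}.
\]

\medskip\noindent\emph{Step 1: bounds on $\zeta$.} Apply Theorem~\ref{T3}, with $U_n$ the complement of the large ball. It shows that the first derivatives of $\zeta$ tend to $0$ wherever $t_n/2-1\le t\le t_n$ and $|x'|+|z|=o(t_n)$. By \eqref{eqZ} and Schauder estimates, $D^2\zeta\to0$ in $\cD$ too.

Use \eqref{UB} with $x_0=2c^*t_n\eN$ and $\delta=2N/(c^*t_n)$. It gives $\zeta\ge-CM$ in $\cD\cap\{z\ge CM\}$. Lemma~\ref{lag} and the inequality $u\ge\underline u$ give $\zeta\le CM$ in $\cD\cap\{z\ge0\}$. Since $\partial_N\zeta\to0$, we infer that
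\begin{equation}\label{osc}
|\zeta|\le CM\qquad\text{in }\cD\cap\{Z\ge-(4/\sigma)\log t_n\}.
\end{equation}
By \eqref{spread} and \eqref{UB}, $z(p_n)=o(t_n)$. Since $\partial_NZ\to1$ in this range and $Z(p_n)$ is fixed, we get $z(p_n)=O(M)$. So $p_n\in\cD$.

\medskip\noindent\emph{Step 2: auxiliary functions.} Define $h$, $q=(a,b)$, $q^*$ and $\cL$ as in Section~\ref{s5}, and let $y=P(u)/h-1$. In the variables $(t,x',z)$,
\begin{equation}\label{eqzeta}
(a-c^*,b,y)=-\frac{(\partial_t\zeta,\nabla_{x'}\zeta,\partial_z\zeta)}{1+\partial_z\zeta},\qquad\partial_t\zeta=\Delta\zeta+k(Z)\,\partial_z\zeta-\xi(Z)|\nabla\zeta|^2.
\end{equation}
We have $\nabla\log h=-\nabla y/(1+y)-\xi(Z)\nabla Z$ and $k'=2(PP'')(\vp)$. Direct computations then give $\cL q=0$ and
\begin{equation}\label{ids}
\begin{gathered}
\cL\zeta=\xi(Z)|\nabla\zeta|^2+\frac{2\nabla y\cdot\nabla\zeta}{1+y},\qquad\cL y=\frac{k'(Z)}2\,\frac{2y+y^2-|b|^2}{1+y},\\
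\cL Z=-k(Z)+O(|\nabla\zeta|+|\nabla y|),\qquad\cL x'=O(|\nabla\zeta|+|\nabla y|).
\end{gathered}
\end{equation}

Fix a smooth function $\omega:\R\to[\sigma/2,\sigma]$ that is constant near $-\infty$ and equals $\frac\sigma2(1+e^{-\mu s})$ near $+\infty$. Set
\[
S=\max\big(|q-q^*|,\ \omega(Z)|y|\big),\qquad E=t_n^{-4}e^{-\sigma Z},\qquad\Sigma=S-E.
\]
The quantity $S$ is comparable to $|\partial_t\zeta|+|\nabla\zeta|$. So \eqref{false} gives $\Sigma(p_n)\sqrt{t_n/M}\to+\infty$. The bound \eqref{osc} holds in the compact set $\cD^+=\cD\cap\{\Sigma\ge0\}$. Since $k(-\infty)\ge2\sigma$, we also have
\begin{equation}\label{LE}
\cL E=\big(\sigma k(Z)-\sigma^2+o(1)\big)E\ge\frac{\sigma^2}2E-Ct_n^{-4}.
\end{equation}

Next, fix a smooth function $\vartheta$ such that $\vartheta'=0$ near $+\infty$, $\vartheta'$ is a large constant near $-\infty$, and
\begin{equation}\label{vt}
\xi+\vartheta''+k\vartheta'=\sigma+\vartheta''+k\big(\vartheta'-\tfrac12\big)\ge\frac\sigma2\qquad\text{in }\R.
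\end{equation}
To construct it, let $\vartheta'$ decrease slowly to $1/2$ in a region where $k>0$. Keep it equal to $1/2$ on a large interval. Then let it decrease slowly to $0$ in a region where $k\le\sigma/2$.

Finally, fix a smooth function $\chi$ that vanishes in $(-\infty,0]$ and satisfies $0\le\chi'(s)\le\min(1,s^+)$, $|\chi''|\le C$ and $\chi(s)\ge s-C$.

\medskip\noindent\emph{Step 3: choice of a point.} Let $j=j_n\to+\infty$ so slowly that $j^3\sqrt{M/t_n}=o(\Sigma(p_n))$. For $p=(t_0,x_0)\in\cD^+$ with $s=\Sigma(p)>0$, let
\[
\mathcal C(p)=\cD^+\cap\Big\{0\le t_0-t\le\frac{j^2M}{s^2},\ \ |x'-x_0'|\le\frac{j^2M}s,\ \ Z\le Z(p)^++\frac{j^2M}s\Big\}.
\]
Start from $p_n$. As long as $\mathcal C(p)$ contains a point where $\Sigma>(1+1/j)\Sigma(p)$, move to that point. The process stops, because $\Sigma$ is bounded. The sizes of the successive sets decrease geometrically. Their sum is $o(t_n)$ in time, and $o(R)$ in $x'$ and in $Z^+$.

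We thus reach a point $p$, with $s=\Sigma(p)$, such that $\Sigma\le(1+1/j)s$ in $\mathcal C(p)$. The set $\mathcal C(p)$ stays away from the parabolic boundary of $\cD$. Also $s\ge t_n^{-1/2}$ and $s\to0$.

Let $\bar p$ be a maximum point in $\mathcal C(p)$ of
\[
\Phi=\frac\Sigma s-\frac1{jM}\Big(\zeta-s^2\vartheta(Z)+\frac\Pi j\Big),\qquad\Pi=s^2(t_0-t)+\chi(s|x'-x_0'|)+\chi\big(s(Z-Z(p)^+)\big).
\]
In $\cD^+$ we have $|\zeta|+|\vartheta(Z)|\le CM$. So the inequality $\Phi(\bar p)\ge\Phi(p)$ gives $\Sigma(\bar p)/s\to1$ and $\Pi(\bar p)\le CjM=o(j^2M)$. Hence $\Phi$ is maximal at $\bar p$ in a backward neighborhood of this point. Moreover, $\Sigma\le(1+1/j)s$ in every backward neighborhood of $\bar p$ of fixed size.

At $\bar p$, the function $S$ coincides with a function $\tilde S\le S$ of one of two types. Either $\tilde S=e\cdot(q-q^*)$ for a fixed unit vector $e$, or $\tilde S=\pm\omega(Z)y$. Replacing $S$ by $\tilde S$ in $\Phi$ preserves the maximum. With \eqref{LE}, this gives at $\bar p$
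\begin{equation}\label{max}
\frac s{jM}\,\cL\Big(\zeta-s^2\vartheta(Z)+\frac\Pi j\Big)+\frac{\sigma^2}2E\le\cL\tilde S+Ct_n^{-4}.
\end{equation}

We deduce that $E(\bar p)=o(s)$. Otherwise, along a subsequence, $Z(\bar p)\to-\infty$ and $s+S\le CE$ at $\bar p$. Then $\cL\tilde S=o(E)$, because $k'(-\infty)=0$. The first term of \eqref{max} and $t_n^{-4}$ are $o(E)$ as well, so \eqref{max} fails.

\medskip\noindent\emph{Step 4: linearization at $\bar p$.} By Step~3, $S\le(1+o(1))s$ in backward neighborhoods of $\bar p$ of fixed size. We may assume that $Z(\bar p)\to\bar Z\in[-\infty,+\infty]$. By \eqref{eqzeta} and Schauder estimates, $(\zeta(\bar p+\cdot)-\zeta(\bar p))/s$ converges up to a subsequence in $C^{1;2}_{loc}$ for $t\le0$. The limit $\zeta_\infty$ has bounded first derivatives and solves
\[
\partial_t\zeta_\infty=\Delta\zeta_\infty+k(\bar Z+z)\,\partial_z\zeta_\infty.
\]

If $\bar Z=\pm\infty$, the coefficient $k$ is constant. By the Liouville theorem for the heat equation, $\nabla\zeta_\infty$ is then constant, and $\partial_t\zeta_\infty=k(\pm\infty)\partial_z\zeta_\infty$.

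If $\bar Z$ is finite, shift $z$ so that $\bar Z=0$. The function $Y=\partial_z\zeta_\infty$ is a bounded solution of $\partial_tY=\Delta Y+\partial_z(kY)$. Let $w=\exp\int_0^zk$ and $g=w^{-1}(1+\int_{-\infty}^zw)$. Since $g'+kg=1$, the function $g$ is a positive stationary solution of the same equation. It tends to $+\infty$ at both ends, because $k(-\infty)>0\ge k(+\infty)$. Suppose that $m=\sup(\pm Y/g)>0$. Then a limit of translates of $Y$ in $(t,x')$ attains this supremum. By the strong maximum principle, that limit equals $\pm mg$, which is unbounded. Hence $Y\equiv0$. So $\zeta_\infty$ solves the heat equation, $\nabla\zeta_\infty$ is constant, and $\partial_t\zeta_\infty=0$.

In all cases $\nabla y(\bar p)=o(s)$. Moreover, at $\bar p$,
\begin{equation}\label{cases}
\begin{cases}|a-c^*|+|y|=o(s)\ \text{ and }\ |b|\sim s&\text{if $\bar Z$ is finite},\\
a-c^*=k(\pm\infty)\,y+o(s)&\text{if }\bar Z=\pm\infty.\end{cases}
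\end{equation}

\medskip\noindent\emph{Step 5: conclusion.} By \eqref{ids}, at $\bar p$,
\[
\cL\big(\zeta-s^2\vartheta(Z)\big)=\xi(Z)\big(|b|^2+y^2\big)+s^2(\vartheta''+k\vartheta')(Z)+o(s^2).
\]
This is at least $s^2/C$, for the following reasons.
\begin{itemize}
\item If $\bar Z$ is finite, use \eqref{cases} and \eqref{vt}.
\item If $\bar Z=+\infty$, then $\xi(Z)\to\kappa>0$ and $\vartheta'=0$, while $|b|^2+y^2\ge s^2/C$ by \eqref{cases}.
\item If $\bar Z=-\infty$, then $|b|^2+y^2\le(1+4/\sigma^2)S^2$, and $\vartheta'(-\infty)$ was chosen large.
\end{itemize}
Next, $k(Z)\,s\,\chi'(s(Z-Z(p)^+))\le k(Z)^+s^2Z^+\le Cs^2$, by \eqref{k}. Together with \eqref{ids}, this gives $\cL\Pi\ge-Cs^2$.

Finally, $\cL\tilde S\le0$ at $\bar p$. This is clear for the first type of $\tilde S$. The second type can occur only if $\bar Z=+\infty$, by \eqref{cases} and because $\omega<k(-\infty)$. In that case $|y|\ge s/C$, and so $\nabla y=o(|y|)$ and $|b|^2=o(|y|)$. By \eqref{ids} and \eqref{k},
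\[
\cL\tilde S\le|y|\Big(Ce^{-2\mu Z}+\frac\sigma2e^{-\mu Z}\big(\mu k(Z)-\mu^2+o(1)\big)\Big)\le0.
\]
Thus \eqref{max} gives $s^3/(jM)\le Ct_n^{-4}$. This is impossible, since $s\ge t_n^{-1/2}$ and $jM\le t_n^2$.\qed

\subsection{Proof of Theorem~\ref{T2}}

A vertical translation changes $\Gamma$ by a bounded amount, so we may assume that $B_\rho\subset U$. Let $y\in U$ be at distance $d<2c^*t$ from $2c^*t\,\eN$. Then
\[
d\ge|2c^*t-y_N|+\frac{|y'|^2}{4c^*t}\ge2c^*t-\Gamma(t).
\]
For $C$ large, $t\ge C$ and $|x'|\le t/C$, Theorem~\ref{T4} therefore applies at the point $(x',X_\lambda(t,x'))$, with
\[
M=\log t+\Gamma(t)+|x'|^2/t.
\]
The condition $0\le X_\lambda\le2c^*t$ holds by \eqref{spread} and \eqref{UB}. Since $(\partial_tX_\lambda,\nabla_{x'}X_\lambda)=-(\partial_tZ,\nabla_{x'}Z)/\partial_NZ$, we obtain \eqref{rate}. If $\gamma(x')\le C(1+|x'|^\alpha)$ with $0\le\alpha<1$, then $\Gamma(t)=O(t^{\alpha/(2-\alpha)})$, which gives the two rates.

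It remains to prove \eqref{sharp}. In that example $\gamma$ is a concave Lipschitz function of $x_1$, so $U$ is convex. Let $y$ be the projection of $x=(0,X_\lambda(t,0))$ onto $U$. Let $d=|x-y|$ and $e=(x-y)/d$. Then $d\sim c^*t$, the vector $e$ is parallel to $(-\gamma'(y_1),0,\dots,0,1)$, and
\[
y_1=\frac{d\,\gamma'(y_1)}{\sqrt{1+\gamma'(y_1)^2}}.
\]
Hence $y_1\sim(\alpha c^*t)^{1/(2-\alpha)}$.

The set $U$ lies in the half-space $\{(\cdot-y)\cdot e\le0\}$, and it contains $B_\rho(y-Ce)$ for a fixed $C$. Apply Theorem~\ref{T4} with origin $y-Ce$, vertical direction $e$ and $M=\log t$. It gives $\nabla Z(t,x)=e+O(\sqrt{(\log t)/t})$. Consequently,
\[
\partial_{x_1}X_\lambda(t,0)=\alpha y_1^{\alpha-1}+O\big(\sqrt{(\log t)/t}\,\big).
\]
Since $(1-\alpha)/(2-\alpha)<1/2$, this is \eqref{sharp}.\qed

\begin{thebibliography}{99}\small
\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978).
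\bibitem{BH} H. Berestycki, F. Hamel, Generalized travelling waves for reaction-diffusion equations, \emph{Contemp. Math.} 446 (2007).
\bibitem{DM} Y. Du, H. Matano, Radial terrace solutions and propagation profile of multistable reaction-diffusion equations over $\R^N$, arXiv:1711.00952.
\bibitem{D} A. Ducrot, On the large time behaviour of the multi-dimensional Fisher--KPP equation with compactly supported initial data, \emph{Nonlinearity} 28 (2015).
\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations, \emph{Trans. Amer. Math. Soc.} 366 (2014).
\bibitem{GHR} H. Guo, F. Hamel, L. Rossi, Reaction-diffusion equations in periodic media: convergence to pulsating fronts, arXiv:2505.19726.
\bibitem{HR1} F. Hamel, L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.
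\bibitem{HR2} F. Hamel, L. Rossi, Asymptotic one-dimensional symmetry for the Fisher--KPP equation, arXiv:2207.05147.
\bibitem{HR3} F. Hamel, L. Rossi, Spreading, flattening and logarithmic lag for reaction-diffusion equations in $\R^N$: old and new results, arXiv:2307.03555.
\bibitem{H} R.S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{J} C.K.R.T. Jones, Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions, \emph{Rocky Mountain J. Math.} 13 (1983).
\bibitem{K} R. Kiyono, Convergence to pushed fronts and the behavior of level sets in monostable reaction-diffusion equations, arXiv:2602.09806.
\bibitem{MN} H. Matano, M. Nara, Large time behavior of disturbed planar fronts in the Allen--Cahn equation, \emph{J. Differential Equations} 251 (2011).
\bibitem{M} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985).
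\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} 139 (2007).
\bibitem{Ro} R.T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{RRR} J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher--KPP equations, \emph{Discrete Contin. Dyn. Syst.} 39 (2019).
\bibitem{R} L. Rossi, Freidlin--G\"artner formula and asymptotic profile in reaction-diffusion equations, arXiv:2604.27556.
\bibitem{U} K. Uchiyama, Asymptotic behavior of solutions of reaction-diffusion equations with varying drift coefficients, \emph{Arch. Rational Mech. Anal.} 90 (1985).
\bibitem{W} K. Wang, Lipschitz property of bistable or combustion fronts and its applications, arXiv:2010.11615.
\bibitem{Y} S.-T. Yau, Harmonic functions on complete Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 28 (1975).
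\bibitem{Z} A. Zlato\v s, Propagation of reactions in inhomogeneous media, \emph{Comm. Pure Appl. Math.} 70 (2017).
\end{thebibliography}

\end{document}
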